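\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Cooperative repair: The growth rate of the node size of optimal MDS codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ye and Barg constructed $(n,k)$ MDS codes in which any $h$ failed nodes can be repaired cooperatively from any $d$ helper nodes with bandwidth meeting the cut-set bound. The node size $l$ of their codes is $\exp(\Theta(n^h))$. The smallest value obtained since then is $\rho s^{\lceil n/2\rceil}$, where $s=d-k+1$ and $\rho=d-k+h$.

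We show that for $s\ge 2(h-1)$ there are such codes, with two rounds of communication, of node size $s^{O(hn/s)}$ as $n\to\infty$. If $h$ rounds are allowed, the node size can be taken to be $\rho^{O(n/s)}$, and the codes also have optimal access. Conversely, we prove that $l\ge s^{(k-1)/(2\rho)}$ for every linear code with optimal linear repair. Hence, for fixed redundancy and large $n$, the smallest possible value of $\log l$ is $\Theta(n\log s/s)$, in the two-round model when $h$ is bounded, and in the unrestricted model when $h=O(s)$. For $h=1$ the lower bound closes the logarithmic gap in the theorem of Alrabiah and Guruswami on MSR codes.
\end{abstract}

\section{Introduction}
\subsection{Cooperative repair and node size}
An $(n,k,l)$ MDS array code over a finite field $F$ places a vector $C_i\in F^l$ on each of $n$ storage nodes, in such a way that any $k$ nodes can hold arbitrary data and determine the remaining $r=n-k$. The number $l$ is called the \emph{node size}, or \emph{sub-packetization}. When nodes fail, their contents are rebuilt from surviving \emph{helper} nodes, and the cost of doing so is measured by the number of transmitted symbols \cite{Dimakis10}. In the \emph{cooperative} model \cite{Shum13} the failed nodes are rebuilt at different locations, and the symbols that they send to each other are counted too.

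Ye and Barg \cite{YB19} proved that the cut-set bound for this model is attainable for all parameters, and asked how small $l$ can be. We study this question for codes of high rate, where $l$ is exponential in $n$ and the problem is to find the exponent.

\subsection{Formal statement of the problems}
Throughout, $k\ge2$, $1\le h\le k$ and $k<d\le n-h$. We write $[n]=\{1,\dots,n\}$ and
$$
r=n-k,\qquad s=d-k+1,\qquad \rho=d-k+h=s+h-1 .
$$
All codes and repair schemes are $F$-linear, and all constants implied by $O(\cdot)$ are absolute.

\begin{definition}[Cooperative repair in $T$ rounds]
Let $\cF,\cR\subseteq[n]$ be disjoint sets of $h$ failed nodes and $d$ helper nodes. In the first round, every $i\in\cF$ receives a linear function of $C_j$ from every $j\in\cR$. In each of the next $T-1$ rounds, the failed nodes send each other linear functions of the data that they have received earlier. At the end, every $i\in\cF$ must be able to compute $C_i$. The \emph{bandwidth} is the total number of transmitted symbols of $F$.
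\end{definition}

The model of \cite{Shum13} allows any $T$, and the codes of \cite{YB19} use $T=2$. For every $T$ the bandwidth is at least
\begin{equation}\label{eq:cut}
h(d+h-1)\,l/\rho
\end{equation}
by the cut-set bound \cite{Shum13,YB19}.

\begin{definition}[Optimal repair]
An MDS array code is \emph{$(h,d)$-optimal in $T$ rounds} if for all $\cF,\cR$ it has a $T$-round scheme of bandwidth \eqref{eq:cut}. It has \emph{optimal access} if, moreover, the helper nodes only read and forward stored symbols, $hdl/\rho$ of them in total.
\end{definition}

The codes of \cite{YB19} have $l=(\rho(s-1)^{h-1})^{\binom nh}$. Ye \cite{Ye20} lowered this to $\rho s^n$; see also \cite{Liu23} for $s=2$. The smallest value known for general parameters is $\rho s^{\lceil n/2\rceil}$, due to Zhang, Li and Hu \cite{ZLH}. Codes with optimal access were found in \cite{ZZW20} and improved in \cite{ZX26,ZXL26}, but their node size is still $\exp(\Theta(n^h))$.

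For a single failure much smaller nodes suffice: Li, Wang, Hu and Ye \cite{LWHY} obtained $l=s^{\lceil n/(s+1)\rceil}$. The coefficient of $n$ in $\ln l$ thus tends to zero with $s$ for $h=1$, while in \cite{ZLH} it tends to infinity. In the other direction, Alrabiah and Guruswami \cite{AG21} proved that $l\ge e^{(k-1)(r-1)/(2r^2)}$ for $h=1$, $d=n-1$. This differs from the constructions by a factor of order $\ln r$ in the exponent. Bounds without this loss were known under the assumption of optimal access; see \cite{TWB14,BVK22} for one failure and \cite{WZH25} for several.

Our results are the following three theorems.

\begin{theorem}[Lower bound]\label{thm:lb}
If an $(n,k,l)$ MDS array code is $(h,d)$-optimal in any number of rounds, then
$$
l\ge s^{(k-1)/(2\rho)} .
$$
\end{theorem}

For $h=1$ this reads $l\ge s^{(k-1)/(2s)}$. For fixed $r$ and large $n$, its exponent is within a factor of two of that of \cite{LWHY}.

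\begin{theorem}[Two rounds]\label{thm:two}
Let $h\ge2$ and $b=\lfloor s/(h-1)\rfloor\ge2$. Over every finite field there is an $(n,k,l)$ MDS array code that is $(h,d)$-optimal in two rounds and satisfies
$$
\ln l\le \frac{2e\ln s+1}{b-1}\,n+O(h\ln\rho+\ln n).
$$
\end{theorem}

The coefficient of $n$ is smaller than the value $\frac12\ln s$ of \cite{ZLH} as soon as $s\ge13(h-1)$, and the ratio of the two is $O(h/s)$.

\begin{theorem}[Optimal access]\label{thm:acc}
Over every finite field there are $(h,d)$-optimal $(n,k,l)$ MDS array codes with optimal access that use
\begin{enumerate}
\item[(a)] $h$ rounds, with $\displaystyle \ln l\le \frac{e\ln(h\rho)+2}{s-1}\,n+O((h+\ln n)\ln\rho)$;
\item[(b)] at most $h^2$ rounds, with $\displaystyle \ln l\le \frac{4e\ln\rho+2}{\rho}\Big(3+\ln\frac{\rho}{s-1}\Big)n+O((h^2+\ln n)\ln\rho)$.
\end{enumerate}
\end{theorem}

For $h=2$, part (a) is a two-round scheme, and for every $d$ it lowers the node size of optimal-access codes from $\exp(\Theta(n^2))$ to $\exp(O(n))$. In part (b) the coefficient of $n$ tends to zero as $\rho\to\infty$, even if $s=2$.

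\begin{corollary}\label{cor}
Fix $F,h,s$ and $r\ge\rho$. Let $l_2(n)$ be the least node size of an $(h,d)$-optimal code of length $n$ with two rounds, and let $l_\infty(n)$ be the least node size with any number of rounds. There is an absolute constant $c$ such that, for all large $n$,
$$
\frac{\ln s}{3\rho}\le\frac{\ln l_\infty(n)}{n}\le c\,\frac{\ln\rho}{\rho}\ln\frac{2\rho}{s},
\qquad
\frac{\ln s}{3\rho}\le\frac{\ln l_2(n)}{n}\le c\,\frac{h\ln s}{\rho}.
$$
In particular, $\ln l_2(n)=\Theta(n\ln s/s)$ for bounded $h$, and $\ln l_\infty(n)=\Theta(n\ln s/s)$ for $h=O(s)$.
\end{corollary}
\begin{IEEEproof}
The lower bounds follow from Theorem~\ref{thm:lb}, and the upper bound on $l_\infty$ from Theorem~\ref{thm:acc}(b). For $l_2$, use Theorem~\ref{thm:acc}(a) if $h=1$. If $h\ge2$ and $b\ge2$, use Theorem~\ref{thm:two}, noting that $b-1\ge s/(3h)$ and $\rho\le 3s/2$. If $b\le1$, then $\rho<3h$, and we use the two-round codes of \cite{ZLH}. They have $l=\rho s^{\lceil n/2\rceil}$ over any field with more than $sn$ elements, and can be transferred to $F$ by fact (F2) of Section~\ref{sec:tech}.
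\end{IEEEproof}

Our codes are less explicit than the earlier ones. Some of their coefficients are chosen generically in a large extension of $F$. The degree of this extension is already included in the above bounds on $l$, which hold even for $F=\mathbb F_2$.

\subsection{Organization of this paper}
Section~\ref{sec:lb} proves Theorem~\ref{thm:lb}. Section~\ref{sec:tech} gives a criterion for optimal repair in two rounds, and Section~\ref{sec:two} uses it to prove Theorem~\ref{thm:two}. Section~\ref{sec:acc} proves Theorem~\ref{thm:acc} and ends with codes that serve many pairs $(h,d)$ at once. Table~\ref{tab} compares the parameters.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & Node size $l$ & Rounds & Optimal access & Explicit\\
\hline
\cite{YB19} & $(\rho(s-1)^{h-1})^{\binom nh}$ & 2 & no & yes\\
\cite{ZXL26} & $\rho^{\binom nh-\lfloor n/\rho\rfloor(\binom \rho h-1)}$ & 2 & yes & yes\\
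\cite{Ye20} & $\rho s^n$ & 2 & no & yes\\
\cite{ZLH} & $\rho s^{\lceil n/2\rceil}$ & 2 & no & yes\\
\hline
Sec.~\ref{sec:two}, $s\ge 2(h-1)$ & $s^{O(hn/s)}$ & 2 & no & no\\
Sec.~\ref{sec:seq} & $\rho^{O(n/s)}$ & $h$ & yes & no\\
Sec.~\ref{sec:merge} & $\rho^{O((n/\rho)\ln(2\rho/s))}$ & $\le h^2$ & yes & no\\
\hline
Sec.~\ref{sec:lb}, lower bound & $s^{(k-1)/(2\rho)}$ & any & -- & --\\
\hline
\end{tabular}
\caption{Node size of $(h,d)$-optimal codes. The $O(\cdot)$ entries refer to large $n$.}\label{tab}
\end{table}

\subsection{Future directions}
\begin{enumerate}
\item For two rounds and unbounded $h$, the bounds in Corollary~\ref{cor} differ by a factor of order $h$, and for $s<13(h-1)$ Theorem~\ref{thm:two} is not claimed to improve on \cite{ZLH}. We suspect that the factor $h$ is necessary, so that two rounds force larger nodes than $h$ rounds. We have no proof of this.
\item With unrestricted rounds and $h\gg s$, a gap of at most $O(\ln^2\rho)$ remains in the exponent. The exact constant in the exponent is open even for $h=1$.
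\item Can the same exponents be reached by explicit codes?
\end{enumerate}

\section{Proof of Theorem~\ref{thm:lb}}\label{sec:lb}
Here and below $V=F^l$ is a space of row vectors, on which matrices act from the right. The contents $C_j$ of the nodes are column vectors, so $v\in V$ defines a linear form $vC_j$ on the code.

\subsection{A bound for families of subspaces}
Families of the kind considered in the next lemma come from \cite{TWB14,GTC14}. Counting independent products of the matrices $\Phi_{jt}$ is the method of \cite{GTC14}, and \cite{AG21} tracks the dimension of a related space of matrices. The new ingredient is a weighted chain of subspaces, updated at every step, along which the dimensions are measured.

\begin{lemma}\label{lem:fam}
Let $s\ge2$, let $S_1,\dots,S_m$ be subspaces of $V$, and let $\Phi_{jt}$, $j\in[m]$, $t\in[s]$, be $l\times l$ matrices with $\Phi_{j1}=I$. Suppose that
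\begin{enumerate}
\item[(i)] $S_i\Phi_{jt}\subseteq S_i$ whenever $i\ne j$;
\item[(ii)] for each $j$, the map $(v_1,\dots,v_s)\mapsto\sum_t v_t\Phi_{jt}$ is injective on $S_j^s$.
\end{enumerate}
Then $\sum_j\dim S_j\le 2l\log_s l$.
\end{lemma}
\begin{IEEEproof}
Define spaces of matrices by $\cM_0=F\cdot I$ and $\cM_j=\sum_t\cM_{j-1}\Phi_{jt}$. Then $\cM_{j-1}\subseteq\cM_j$, and by (i) the elements of $\cM_{j-1}$ preserve $S_j$. For a subspace $W\subseteq V$, let $f_j(W)$ be the dimension of the space $\cM_j|_W$ of restrictions to $W$. We need two properties of these functions. The first is
\begin{equation}\label{eq:sub}
f_j(W+W')+f_j(W\cap W')\le f_j(W)+f_j(W').
\end{equation}
Indeed, let $N(W)$ be the set of matrices in $\cM_j$ that vanish on $W$. Then $N(W+W')=N(W)\cap N(W')$ and $N(W\cap W')\supseteq N(W)+N(W')$, which gives \eqref{eq:sub}. The second is
\begin{equation}\label{eq:grow}
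f_j(W)\ge f_{j-1}(W)+(s-1)f_{j-1}(S_j\cap W).
\end{equation}
To see this, consider the restriction map $\cM_j|_W\to\cM_j|_{S_j\cap W}$. By (ii), a sum $\sum_tM_t\Phi_{jt}$ with $M_t\in\cM_{j-1}$ vanishes on $S_j\cap W$ only if every $M_t$ does. So the image has dimension $sf_{j-1}(S_j\cap W)$. Since $\cM_{j-1}\subseteq\cM_j$, the kernel has dimension at least $f_{j-1}(W)-f_{j-1}(S_j\cap W)$. Adding the two gives \eqref{eq:grow}.

Now define chains $(W^j_a)_{a\in\mathbb Z}$, decreasing in $a$, for $j=m,m-1,\dots,0$. Put $W^m_a=V$ for $a\le0$ and $W^m_a=0$ for $a>0$, and let
$$
W^{j-1}_a=W^j_a+(S_j\cap W^j_{a-1}).
$$
Each chain equals $V$ for $a\le0$ and is zero for large $a$. The two summands intersect in $S_j\cap W^j_a$, so
$$
\dim W^{j-1}_a=\dim W^j_a+\dim(S_j\cap W^j_{a-1})-\dim(S_j\cap W^j_a).
$$
Summing over $a\ge1$ and then over $j$, we get
\begin{equation}\label{eq:deg}
\sum_{a\ge1}\dim W^0_a=\sum_j\dim S_j .
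\end{equation}
Let $Z_j=\sum_{a\in\mathbb Z}s^af_j(W^j_a)$, a convergent series. By \eqref{eq:sub}, a shift of the summation index, and \eqref{eq:grow},
\begin{align*}
Z_{j-1}&\le\sum_as^a\big[f_{j-1}(W^j_a)+f_{j-1}(S_j\cap W^j_{a-1})-f_{j-1}(S_j\cap W^j_a)\big]\\
&=\sum_as^a\big[f_{j-1}(W^j_a)+(s-1)f_{j-1}(S_j\cap W^j_a)\big]\le Z_j .
\end{align*}
Let $A$ be the largest index with $W^0_A\ne0$. Then $Z_0=\sum_{a\le A}s^a$, while $Z_m=\dim\cM_m\cdot\sum_{a\le0}s^a$. Therefore $s^A\le\dim\cM_m\le l^2$. By \eqref{eq:deg}, $\sum_j\dim S_j\le Al\le 2l\log_sl$.
\end{IEEEproof}

\subsection{From codes to families of subspaces}
We first extract the conditions for equality from the proof of \eqref{eq:cut} in \cite{YB19}. Consider a scheme for $\cF,\cR$. Suppose that node $i\in\cF$ receives $\beta_{ij}$ symbols from the helper $j$, and $D_i$ symbols in total from the other failed nodes. Put $\beta_i=\frac1d\sum_j\beta_{ij}$.

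On the subcode that vanishes at $k-1$ given helpers, $C_i$ takes all values. Hence
\begin{equation}\label{eq:one}
\sum_{j\in\cS}\beta_{ij}+D_i\ge l\qquad\text{for all }\cS\subseteq\cR,\ |\cS|=s,
\end{equation}
and averaging gives $s\beta_i+D_i\ge l$. On the subcode that vanishes at $k-h$ given helpers, $(C_i)_{i\in\cF}$ takes all values. Hence any $\rho$ helpers send at least $hl$ symbols, and averaging gives $\sum_i\beta_i\ge hl/\rho$. The bandwidth equals
$$
\sum_{i\in\cF}(s\beta_i+D_i)+(k-1)\sum_{i\in\cF}\beta_i\ge hl+(k-1)hl/\rho ,
$$
and the right-hand side is \eqref{eq:cut}. In an optimal scheme all these inequalities are therefore equalities. As $1\le s<d$, equality in \eqref{eq:one} for all $\cS$ forces $\beta_{ij}$ to be independent of $j$. Thus
\begin{equation}\label{eq:eq}
\beta_{ij}=\beta_i,\qquad D_i=l-s\beta_i,\qquad \sum_{i\in\cF}\beta_i=hl/\rho .
\end{equation}

Fix a set $\cN$ of $d+h$ nodes. For every $h$-subset $\cF\subset\cN$ fix an optimal scheme with $\cR=\cN\setminus\cF$. By \eqref{eq:eq}, the mean of $\beta_i$ over all pairs $(\cF,i)$ is $l/\rho$. So there is an $(h-1)$-subset $\cF_0$ for which the mean over the $d+1$ pairs $(\cF_0\cup\{i\},i)$, $i\in\cN\setminus\cF_0$, is at least $l/\rho$. From now on $\beta_i$ refers to the scheme for $\cF_0\cup\{i\}$. Number the nodes of $\cN\setminus\cF_0$ as $1,\dots,k+s$ in order of decreasing $\beta_i$. Then
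\begin{equation}\label{eq:avg}
\beta_1+\dots+\beta_{k-1}\ge(k-1)l/\rho .
\end{equation}
By the MDS property, $C_{k+t}=\sum_{j\le k}A_{tj}C_j$ for $t\in[s]$, with invertible matrices $A_{tj}$.

Fix $i\le k-1$. Let $S_{ij}\subseteq V$ be the span of the forms that node $i$ receives from the helper $j$, so $\dim S_{ij}\le\beta_i$. Together with $l-s\beta_i$ further symbols, these forms determine $C_i$. Hence there is a subspace $U\subseteq V$ of dimension at least $s\beta_i$ such that every $u\in U$ satisfies an identity
$$
uC_i=\sum_{t=1}^sy_tC_{k+t}+\sum_{j\le k,\,j\ne i}z_jC_j,\qquad y_t\in S_{i,k+t},\quad z_j\in S_{ij}.
$$
Comparing coefficients gives $u=\sum_ty_tA_{ti}$, and $\sum_ty_tA_{tj}\in S_{ij}$ for $j\le k$, $j\neq i$. The tuples $(y_t)$ that occur form a subspace of $\prod_tS_{i,k+t}$. This product has dimension at most $s\beta_i$, and the subspace maps onto $U$. So all tuples occur, $\dim S_{i,k+t}=\beta_i$, and the map $(y_t)\mapsto\sum_ty_tA_{ti}$ is injective on the product. It also follows that
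$$
S_{i,k+t}A_{tj}=S_{ij}\qquad(t\in[s],\ j\le k,\ j\ne i).
$$
Consequently the subspaces $S_i=S_{ik}$ and the matrices $\Phi_{jt}=A_{tk}^{-1}A_{tj}A_{1j}^{-1}A_{1k}$, for $i,j\in[k-1]$, satisfy the hypotheses of Lemma~\ref{lem:fam}, with $\dim S_i=\beta_i$. By \eqref{eq:avg} we obtain $(k-1)/\rho\le2\log_sl$. This proves Theorem~\ref{thm:lb}.

\section{A technical lemma}\label{sec:tech}
Both constructions use two standard facts.
\begin{enumerate}
\item[(F1)] Nonzero polynomials over $F$ whose total degrees add up to less than $|F|$ have a common point over $F$ at which none of them vanishes.
\item[(F2)] A code of node size $l$ over an extension of $F$ of degree $D$ is a code of node size $Dl$ over $F$. It remains MDS, and it keeps optimal bandwidth and optimal access.
\end{enumerate}
We will work over fields with $\ln|F|=n^{O(1)}$. By (F2), passing to an arbitrary finite field then adds only $O(\ln n)$ to $\ln l$.

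The next lemma states the repair mechanism of \cite{YB19} in terms of subspaces. The shape of the parity checks follows \cite{ZZW20,ZXL26}.

\begin{lemma}\label{lem:tech}
Let $E_{jc}$, $j\in[n]$, $c\in[s-1]$, be $l\times l$ matrices. Suppose that for every $h$-subset $\cF\subseteq[n]$ there are subspaces $S_i\subseteq V$, $i\in\cF$, such that for every $i\in\cF$:
\begin{enumerate}
\item[(I)] $S_iE_{jc}\subseteq S_i$ for all $j\in[n]\setminus\{i\}$ and all $c$;
\item[(II)] the map $\big(\bigoplus_{j\in\cF}S_j\big)\oplus S_i^{\,s-1}\to V$, $((v_j),(w_c))\mapsto\sum_jv_j+\sum_cw_cE_{ic}$, is bijective.
\end{enumerate}
If $|F|>2^nrl$, then there is an $(n,k,l)$ MDS array code that is $(h,d)$-optimal in two rounds.
\end{lemma}
\begin{IEEEproof}
Take distinct elements $\lambda_1,\dots,\lambda_n,\nu_1,\dots,\nu_{s-1}$ of $F$, and define the code by
\begin{equation}\label{eq:pc}
\sum_{j=1}^n\Big(\lambda_j^tI+\epsilon\sum_{c=1}^{s-1}\nu_c^tE_{jc}\Big)C_j=0,\qquad t=0,\dots,r-1 .
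\end{equation}
The determinant formed by any $r$ block columns is a polynomial in $\epsilon$ of degree at most $rl$. At $\epsilon=0$ it is, up to sign, a power of a Vandermonde determinant. So some $\epsilon\ne0$ gives an MDS code.

Let $i\in\cF$ and $v\in S_i$, and put $y_c=\epsilon\sum_jvE_{jc}C_j$. Multiplying \eqref{eq:pc} by $v$ shows that $(vC_1,\dots,vC_n,y_1,\dots,y_{s-1})$ lies in a generalized Reed--Solomon code of dimension $n+s-1-r=d$. In the first round, node $i$ downloads $vC_j$ from every helper $j$, with $v$ running over a basis of $S_i$. It thereby learns $vC_j$ and $y_c$ for all $j\in[n]$, all $c$ and all $v\in S_i$. By (I) it knows the terms of $y_c$ with $j\ne i$, so it also learns $vE_{ic}C_i$.

In the second round, every other failed node $j$ sends to node $i$ the values $vC_i$, with $v$ running over a basis of $S_j$. By (II), node $i$ can now compute $C_i$. Condition (II) also gives $l=\sum_j\dim S_j+(s-1)\dim S_i$ for all $i$, so $\dim S_i=l/\rho$. The bandwidth is therefore \eqref{eq:cut}.
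\end{IEEEproof}

\section{Cooperative $(h,d)$-optimal codes with two rounds}\label{sec:two}
In this section $h\ge2$ and $b=\lfloor s/(h-1)\rfloor\ge2$.

\subsection{Intuition behind the construction}
In earlier constructions the index of a row of the codeword has one digit for every node, or for every small set of nodes. We also start from one digit per node, but node $j$ is \emph{active} in only a fraction $1/b$ of the rows, and $E_{jc}$ vanishes on the others. It is then enough to record the set $L$ of active nodes and their digits. Typically $|L|$ is close to $n/b$, and we discard all sets with more than about $en/(b-1)$ elements. This is where the node size is saved.

Two difficulties arise. First, several failed nodes may be active in the same rows, and their repair subspaces must still be independent. We let them share these rows in proportions $\phi_u$ that depend on their number $u$. Second, discarding the large sets destroys the exact balance required in (II). We restore it with the rows in which only one node is active, since on these rows (I) puts no constraint on the matrices of that node. This step is in the spirit of the absorbing method of extremal combinatorics \cite{RRS06}.

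\subsection{Sharing rows among the failed nodes}
Define $\phi_0=0$ and
\begin{equation}\label{eq:phi}
(s+u)\phi_{u+1}=b-(b-1)u\phi_u,\qquad u=0,\dots,h-1 .
\end{equation}

\begin{lemma}\label{lem:phi}
We have $1\ge b/s=\phi_1\ge\phi_2\ge\dots\ge\phi_h\ge0$, and $u\phi_u\le1$ for $u\le h-1$.
\end{lemma}
\begin{IEEEproof}
Put $\xi_u=b/(s+bu)$. Then \eqref{eq:phi} can be written as
$$
\xi_u-\phi_{u+1}=\frac{(b-1)u}{s+u}\,(\phi_u-\xi_u).
$$
We show by induction that $\xi_u\le\phi_u\le\xi_{u-1}$ for $1\le u\le h-1$. This holds for $u=1$ because $\phi_1=\xi_0$. If it holds for $u$, then $\phi_{u+1}\le\xi_u\le\phi_u$. If in addition $u\le h-2$, then
$$
\xi_u-\phi_{u+1}\le\frac{bu}{s}(\xi_{u-1}-\xi_u)\le\xi_u-\xi_{u+1}.
$$
The last inequality is equivalent to $bu\cdot b(u+1)\le(s-b)s$, which holds because $b(u+1)\le s$. This completes the induction and proves monotonicity. Finally, $u\phi_u\le ub/s\le1$ for $u\le h-1$, and then $\phi_h\ge0$ by \eqref{eq:phi}.
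\end{IEEEproof}

Let $g=s(s+1)\cdots(s+h-1)$, so that all the numbers $g\phi_u$ are integers. Let $q=s(b-1)$, and let $P,Q,G$ be spaces of dimensions $s,q,g$. Choose a basis $p_1,\dots,p_s$ of $P$ and independent vectors $w_1,\dots,w_{s-1}\in Q$.

We define linear maps $\eta_0,\dots,\eta_{s-1}:P\to P\oplus Q$. The map $\eta_0$ is the inclusion. For $c\ge1$ put $p_1\eta_c=p_{c+1}+w_c$. The vectors $p_1,\dots,p_b,p_1\eta_1,\dots,p_1\eta_{s-1}$ are independent. Choose the vectors $p_a\eta_c$, $2\le a\le b$, $c\ge1$, so as to complete them to a basis of $P\oplus Q$, and let $p_a\eta_c=0$ for $a>b$, $c\ge1$. Thus
\begin{equation}\label{eq:eta}
\{p_a\eta_c\}_{a\le b,\ c\ge0}\ \text{is a basis of }P\oplus Q,\qquad
\{p_1\eta_c\}_{c\ge0}\ \text{is a basis of }(P\oplus Q)/Q .
\end{equation}

We write $P^{\otimes J}$ for a tensor product of copies of $P$ indexed by a set $J$. For $y\in J$ and $B\subseteq P\otimes G$, we denote by $B[y]$ the subspace obtained by placing $B$ in the $y$th copy of $P$ and in $G$, and taking the whole space in every other tensor factor.

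\begin{lemma}\label{lem:loc}
If $|F|>h2^hs^{h+1}g$, then there are chains $P\otimes G\supseteq B^z_1\supseteq\dots\supseteq B^z_h$, $z\in[h]$, with $\dim B^z_u=\phi_usg$ and the following property. Let $z\in[h]$, $J\subseteq[h]\setminus\{z\}$ and $u=|J|$. Then the maps $\eta_c\otimes I_G$ are injective on $B^z_{u+1}$, and $(P\oplus Q)\otimes P^{\otimes J}\otimes G$ is the direct sum of the subspaces
\begin{align}
&B^z_{u+1}(\eta_c\otimes I_G)\otimes P^{\otimes J},&& c=0,\dots,s-1,\label{eq:own}\\
&P\otimes B^y_{u+1}[y]\quad\text{and}\quad Q\otimes B^y_u[y],&& y\in J.\label{eq:oth}
\end{align}
\end{lemma}
\begin{IEEEproof}
Let $B^z_u$ be spanned by the first $\phi_usg$ rows of an $sg\times sg$ matrix of indeterminates, one matrix for each $z$. For given $z$ and $J$, this provides spanning vectors for \eqref{eq:own} and \eqref{eq:oth}. By \eqref{eq:phi} their number is
$$
s^{u+1}g\big((s+u)\phi_{u+1}+(b-1)u\phi_u\big)=bs^{u+1}g,
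$$
which is the dimension of the ambient space. So the required property says that a determinant of degree at most $s^{h+1}g$ is nonzero. We also require the $h$ matrices to be invertible. By (F1), it suffices to exhibit suitable subspaces for each pair $(z,J)$ separately.

By Lemma~\ref{lem:phi}, there are independent subspaces $G_y\subseteq G$, $y\in J$, of dimension $\phi_ug$, and subspaces $G'_y\subseteq G_y$ of dimension $\phi_{u+1}g$. Take $B^y_u=P\otimes G_y$ and $B^y_{u+1}=P\otimes G_y'$. Write
$$
\bigoplus_yG_y=G''\oplus\bigoplus_yG'_y,\qquad G=G'\oplus\bigoplus_yG_y .
$$
The subspaces \eqref{eq:oth} are independent, and the quotient by their sum is
$$
\Big((P\oplus Q)\otimes G'\ \oplus\ \big((P\oplus Q)/Q\big)\otimes G''\Big)\otimes P^{\otimes J}.
$$
Now take $B^z_{u+1}=\langle p_1,\dots,p_b\rangle\otimes G'\oplus\langle p_1\rangle\otimes G''$. Its dimension is
$$
b(1-u\phi_u)g+u(\phi_u-\phi_{u+1})g=\phi_{u+1}sg .
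$$
By \eqref{eq:eta}, the spanning vectors of \eqref{eq:own} map to a basis of the quotient.
\end{IEEEproof}

\subsection{Repairing any $h$ nodes from any $d$ helper nodes}
We now prove Theorem~\ref{thm:two}. Put $m=\lceil en/(b-1)\rceil$. Then $m\ge2$, and $\binom nm\le(en/m)^m\le(b-1)^m$. For $L\subseteq[n]$ with $1\le|L|\le m$, let
$$
V_L=P^{\otimes L}\otimes Q^{\otimes(m-|L|)}\otimes G .
$$
For an $h$-subset $\cF$ write $u(L)=|L\cap\cF|$, and for $i\in\cF$ put
$$
\delta=s^mg\sum_{|L|=m,\ i\notin L}\big(1-u(L)\phi_{u(L)}\big).
$$
By symmetry, the integer $\delta$ does not depend on $\cF$ or $i$. By Lemma~\ref{lem:phi}, $0\le\delta\le\binom nms^mg\le q^mg$. Let $V_\emptyset$ be a space of dimension $q^mg-\delta$, and let $V=\bigoplus_{|L|\le m}V_L$. Then
\begin{equation}\label{eq:size2}
l=\dim V\le q^mg\,(1+s/q)^n\le q^mg\,e^{n/(b-1)} .
\end{equation}

\subsubsection{The matrices}
Let $i\notin L$ and $1\le|L|\le m-1$. We identify
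\begin{equation}\label{eq:pair}
V_{L\cup\{i\}}\oplus V_L=(P\oplus Q)\otimes Y_L,\qquad Y_L=P^{\otimes L}\otimes Q^{\otimes(m-|L|-1)}\otimes G,
\end{equation}
where $P$ is the $i$th factor of $V_{L\cup\{i\}}$ and $Q$ is the first factor $Q$ of $V_L$. For $c\in[s-1]$, let $E_{ic}$ act on $V_{L\cup\{i\}}$ as $\eta_c\otimes I_{Y_L}$. On $V_{\{i\}}$ let it act as a linear map $\Gamma_{ic}:V_{\{i\}}\to V$, to be chosen below. On the summands whose index does not contain $i$, let it be zero.

\subsubsection{The repair subspaces}
Fix $\cF$, and let $z(i)\in[h]$ be the position of $i$ in $\cF$. With the chains of Lemma~\ref{lem:loc}, put
$$
S_{i,L}=B^{z(i)}_{u(L)}[i]\subseteq V_L\quad(i\in L),\qquad S_i=\bigoplus_{L\ni i}S_{i,L}.
$$

\subsubsection{Condition (I)}
Let $j\ne i$ and $i\in L$. If $j\notin L$, then $E_{jc}$ vanishes on $S_{i,L}$. If $j\in L$, then $|L|\ge2$ and $S_{i,L}=P\otimes X$ for a subspace $X\subseteq Y_{L\setminus\{j\}}$. So $S_{i,L}E_{jc}\subseteq(P\oplus Q)\otimes X$. Since $u(L\setminus\{j\})\le u(L)$ and the chains are decreasing, $Q\otimes X\subseteq S_{i,L\setminus\{j\}}$. Thus (I) holds for every choice of the maps $\Gamma_{jc}$.

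\subsubsection{Condition (II)}
Fix $i\in\cF$. The space $V$ is the direct sum of the spaces \eqref{eq:pair} and of
$$
V'=V_\emptyset\oplus V_{\{i\}}\oplus\bigoplus_{|L|=m,\ i\notin L}V_L .
$$
Apply Lemma~\ref{lem:loc} with $z=z(i)$ and $J=z(L\cap\cF)$, and tensor with the remaining factors. This shows that the space \eqref{eq:pair} is the direct sum of $S_{i,L\cup\{i\}}$, of its $s-1$ isomorphic images under the $E_{ic}$, and of the subspaces $S_{j,L\cup\{i\}}$ and $S_{j,L}$, $j\in L\cap\cF$.

The remaining components of the $S_j$ lie in $V'$. They are $S_{i,\{i\}}$, of dimension $bq^{m-1}g$, and the subspaces $S_{j,L}$ with $|L|=m$, $i\notin L$, $j\in L\cap\cF$. They are independent, because the subspaces $B^y_u[y]$ in \eqref{eq:oth} are. Their sum has codimension
$$
(q^mg-\delta)+(s-b)q^{m-1}g+\delta=(s-1)\,bq^{m-1}g=(s-1)\dim S_{i,\{i\}}
$$
in $V'$. Hence (II) holds exactly when $(w_c)\mapsto\sum_cw_c\Gamma_{ic}$ is a bijection from $S_{i,\{i\}}^{\,s-1}$ onto a certain quotient of $V$, which has the same dimension and does not depend on the maps $\Gamma$. These maps are unrestricted, so the determinant of this map is a nonzero polynomial in their entries, of degree at most $l$. If $|F|>h\binom nhl$, then by (F1) one choice works for all pairs $(\cF,i)$.

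Lemma~\ref{lem:tech} now gives the code. Since $q<s^2$ and $g\le\rho^h$, the bound in Theorem~\ref{thm:two} follows from \eqref{eq:size2} and (F2).

\section{Cooperative $(h,d)$-optimal codes with optimal access}\label{sec:acc}
\subsection{Intuition behind the repair scheme}
With more rounds, the failed nodes can be repaired one after another, each repaired node becoming a helper for the later ones. This idea appears in the centralized scheme of \cite{YB17}. The $u$th node then has $d+u-1$ helpers, so it should download a fraction $1/(s+u-1)$ of the rows that have not yet been used. Shared rows are simply given to the earliest node that claims them.

The code must therefore support $h$ different fractions. To avoid a separate digit for each of them, we give every node a \emph{level} that is at least $a$ in a fraction $1/a$ of the rows. These fractions are realized only approximately. The rounding errors are absorbed in the same way as the truncation errors.

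\subsection{Sequential repair}\label{sec:seq}
The following statement has enough freedom for all our applications. We write $C_j|_S$ for the symbols of node $j$ in the set of rows $S$.

\begin{proposition}\label{prop}
Let $2\le\sigma_j\le R\le n$, $j\in[n]$, be integers, and put $\tau=\sum_j1/(\sigma_j-1)$ and $\kappa=R+1-\min_j\sigma_j$. Over every finite field there is an $(n,k,l)$ MDS array code with
$$
\ln l\le\big(e\ln(\kappa R)+2\big)\tau+O\big((\kappa+\ln n)\ln R\big)
$$
and the following property. Let $s\ge2$ and $h\ge1$, and put $s_u=s+u-1$. Let $i_1,\dots,i_h$ be distinct nodes with $\sigma_{i_u}\le s_u\le R$, and let $\cR$ be a set of $k+s-1$ other nodes. Then there are disjoint sets of rows $S_1,\dots,S_h$ with
$$
|S_u|=\beta_u:=\frac{(s-1)\,l}{s_u(s_u-1)}
$$
such that, for every $u$, the symbols
\begin{equation}\label{eq:known}
C_j|_{S_u}\ \ (j\in\cR),\qquad C_{i_v}|_{S_u}\ \text{ and }\ C_{i_u}|_{S_v}\ \ (v<u)
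\end{equation}
determine $C_{i_u}$, as well as $C_j|_{S_u}$ for all $j\in[n]$.
\end{proposition}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:acc}(a)]
Take $\sigma_j=s$ and $R=\rho$, so that $\kappa=h$ and $\tau=n/(s-1)$. Order the failed nodes as $i_1,\dots,i_h$. In the first round every helper $j$ sends $C_j|_{S_u}$ to $i_u$. For $v=1,\dots,h-1$, in round $v+1$ the node $i_v$, which by then has been repaired, sends $C_{i_v}|_{S_u}$ and $C_{i_u}|_{S_v}$ to each $i_u$ with $u>v$. Thus $i_u$ has all of \eqref{eq:known} after round $u$. The sum of the $\beta_u$ telescopes:
\begin{equation}\label{eq:tel}
\sum_{u=1}^h\beta_u=(s-1)\,l\Big(\frac1{s-1}-\frac1\rho\Big)=\frac{hl}\rho .
\end{equation}
The helpers read and send $d\sum_u\beta_u$ symbols. The failed nodes exchange $\sum_{v<u}(\beta_u+\beta_v)=(h-1)\sum_u\beta_u$ symbols. The total is \eqref{eq:cut}.
\end{IEEEproof}

If every link is required to carry the same amount of data, we stack $h!$ copies of the code and use a different order of the failed nodes in each. The error term absorbs this factor.

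\subsection{Proof of Proposition~\ref{prop}}
\subsubsection{Profiles and their weights}
A \emph{profile} is a vector $x=(x_1,\dots,x_n)$ with $x_j\in\{0\}\cup\{\sigma_j,\dots,R\}$. Let $|x|$ be the number of its nonzero entries, and let $x(j,c)$ be the profile obtained by changing $x_j$ to $c$. Let $\pi_j$ be the probability distribution on the values of $x_j$ under which $\Pr(x_j\ge a)=1/a$ for $\sigma_j\le a\le R$. Put
$$
w(x)=\prod_j\frac{\pi_j(x_j)}{\pi_j(0)},\qquad W=\sum_xw(x)=\prod_j\Big(1+\frac1{\sigma_j-1}\Big)\le e^\tau .
$$
Thus $w/W$ is the product of the $\pi_j$, and $w(0)=1$. Define the integers
$$
m=\lceil e\tau+\ln(nR^2)\rceil,\quad K=\kappa R,\quad M=\prod_{a=R-\kappa}^Ra,\quad \Delta=M\lceil K^me^{n/R}\rceil,\quad N=nR^2\Delta .
$$
For $x\neq0$, let
$$
\mu(x)=\begin{cases}\lfloor Nw(x)\rfloor+K^{m-|x|},&|x|\le m,\\ 0,&|x|>m.\end{cases}
$$
We extend $w$ and $\mu$ additively to sets of profiles.

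For $1\le|x|\le m$ we have
\begin{equation}\label{eq:round}
0\le K^{m-|x|}-1\le\mu(x)-Nw(x)\le K^{m-|x|}.
\end{equation}
Each $x_j$ has at most $\kappa$ nonzero values, so these excesses add up to at most $K^m(1+\kappa/K)^n\le\Delta$. For the discarded profiles,
$$
N\sum_{|x|>m}w(x)\le Ne^{-m}\prod_j\Big(1+\frac e{\sigma_j-1}\Big)\le Ne^{e\tau-m}\le\Delta .
$$
The two errors have opposite signs. Hence, for every set $X$ of nonzero profiles,
\begin{equation}\label{eq:err}
|\mu(X)-Nw(X)|\le\Delta .
\end{equation}

Next, let $x_i=0$, $1\le|x|\le m-1$ and $\sigma_i\le a\le R$. We claim that
\begin{equation}\label{eq:line}
(a-1)\sum_{c\ge a}\mu(x(i,c))\le\sum_{c<a}\mu(x(i,c)).
\end{equation}
With $Nw$ in place of $\mu$ this is an equality. By \eqref{eq:round}, passing to $\mu$ increases the left side by at most $(R-1)\kappa K^{m-|x|-1}$. It increases the right side by at least $K^{m-|x|}-1$, from the term $c=0$. As $K=\kappa R$, the second increase is at least the first, which proves \eqref{eq:line}.

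\subsubsection{The code}
Let $l$ be the least multiple of $M$ with $l\ge NW+R^2\Delta$. Then
\begin{equation}\label{eq:l}
R^2\Delta\le l-NW\le(R^2+1)\Delta .
\end{equation}
In particular $l\le2NW$. Together with $n/R\le\tau$ and $M\le R^{\kappa+1}$, this gives the stated bound on $\ln l$.

The set $\Omega$ of $l$ rows consists of $\mu(x)$ rows \emph{of profile $x$} for each $x\ne0$, of $R^2\Delta$ \emph{spare} rows for each node, and of as many further rows as are needed to reach $l$. This is possible because, by \eqref{eq:err}, the rows of the first two kinds number at most $N(W-1)+\Delta+N\le l$. A row is \emph{private} to node $j$ if it is a spare row of $j$, or if $x_j$ is the only nonzero entry of its profile. Write $p\to_jp'$ if one of the following holds:
\begin{itemize}
\item $p=p'$;
\item $p$ has profile $x$, and $p'$ has profile $x(j,c)$ with $c<x_j$;
\item $p$ is private to $j$.
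\end{itemize}
The code is defined by the parity checks
\begin{equation}\label{eq:pc2}
\sum_{j=1}^n\ \sum_{p':\,p\to_jp'}H_{j,t,p,p'}\,C_{j,p'}=0,\qquad p\in\Omega,\ t\in[r],
\end{equation}
where the coefficients are, for now, distinct indeterminates. A square subsystem has a nonzero determinant as soon as its equations can be matched one-to-one with unknowns that occur in them. For the unknowns of any $r$ nodes, the pairs $p=p'$ provide such a matching.

\subsubsection{The repair sets}
Given $s$ and $i_1,\dots,i_h$, let
$$
X_u=\{x:\ x_{i_u}\ge s_u,\ \ x_{i_v}<s_v\text{ for all }v<u\},\qquad \theta_u=\frac{s-1}{s_u(s_u-1)} .
$$
Then $w(X_u)=\frac W{s_u}\prod_{v<u}(1-1/s_v)=\theta_uW$, and $R^{-2}\le\theta_u\le\frac12$. The number $\beta_u=\theta_ul$ is an integer, since $s_u(s_u-1)$ divides $M$. By \eqref{eq:err} and \eqref{eq:l},
$$
0\le\beta_u-\mu(X_u)\le\tfrac12(R^2+1)\Delta+\Delta\le R^2\Delta .
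$$
Let $S_u$ consist of all rows with profile in $X_u$ and of the first $\beta_u-\mu(X_u)$ spare rows of $i_u$. These sets are disjoint and have the required sizes. The set $\Omega_u=\Omega\setminus(S_1\cup\dots\cup S_{u-1})$ has $(s-1)l/(s_u-1)=s_u\beta_u$ elements.

\subsubsection{Validity of the repair scheme}
Fix $u$ and put $i=i_u$. If $p\in S_u$, $j\ne i$ and $p\to_jp'$, then $p'\in S_u$. Indeed, $p$ is not private to $j$, and lowering $x_j$ does not lead out of $X_u$. So the $r\beta_u$ equations \eqref{eq:pc2} with $p\in S_u$ involve only $C_i$ and the symbols $C_j|_{S_u}$. Once \eqref{eq:known} is given, the unknowns are $C_i|_{\Omega_u}$, and $C_j|_{S_u}$ for $n-(k+s-1)-u=r-s_u$ other nodes $j$. This is a square system.

We match it as follows. For each $p\in S_u$, use $r-s_u$ of its equations for the unknowns $C_{j,p}$, $j\ne i$, and one for $C_{i,p}$. It remains to partition $\Omega_u\setminus S_u$ into sets of size $s_u-1$, one for each $p\in S_u$, so that $p\to_ip'$ for all $p'$ in the set of $p$.

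The rows of $S_u$ that are not private to $i$ have profiles $x(i,c)$ with $c\ge s_u$, where $x_i=0$ and $1\le|x|\le m-1$. For each such $x$, the rows with profiles $x(i,c)$, $c<s_u$, lie in $\Omega_u\setminus S_u$. By \eqref{eq:line} there are enough of them to serve all the rows of $S_u$ associated with $x$. Different $x$ use different rows. Since $|\Omega_u\setminus S_u|=(s_u-1)|S_u|$, exactly $s_u-1$ rows are left for each private row of $S_u$. We distribute them arbitrarily, which the relation $\to_i$ allows.

So all the determinants needed for repair and for the MDS property are nonzero polynomials. There are $\exp(O(n\ln n))$ of them, each of degree at most $rl$. Facts (F1) and (F2) complete the proof of Proposition~\ref{prop}.

\subsection{Many failed nodes}\label{sec:merge}
When $h\gg s$, the first step of the above scheme is the expensive one, since it needs the large fraction $1/s$. To prove Theorem~\ref{thm:acc}(b), we split every node into $\Lambda=\lceil h/(s-1)\rceil\le h$ parts and repair the parts in turn.

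Apply Proposition~\ref{prop} to a code of length $\Lambda n$ and dimension $\Lambda k$, whose nodes are the pairs $(j,a)$ with $j\in[n]$, $0\le a<\Lambda$. Take
$$
s'=\Lambda(s-1)+1,\qquad \sigma_{(j,a)}=s'+ah,\qquad R=\Lambda\rho,
$$
so that $\kappa=\Lambda h$. Let $l'$ be the resulting node size. Storing all the parts $(j,a)$ on node $j$ gives an $(n,k,l=\Lambda l')$ MDS array code.

A failure of $\cF$ erases $\Lambda h$ parts, and $\cR$ supplies $\Lambda d=\Lambda k+s'-1$ helper parts. Order the erased parts by increasing $a$. A part $(i,a)$ then has position $u$ with $ah<u\le\Lambda h$, so $\sigma_{(i,a)}\le s'+u-1\le R$. Hence the scheme of Section~\ref{sec:seq} applies, with $\Lambda h\le h^2$ rounds. As in \eqref{eq:tel}, $\sum_u\beta_u=hl'/\rho$. Parts of the same node communicate for free, so every erased part exchanges data with $\Lambda(h-1)$ others. The bandwidth is $(\Lambda d+\Lambda(h-1))\,hl'/\rho$, which equals \eqref{eq:cut}, and the helpers only forward stored symbols.

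It remains to estimate $\tau$. Put $y=\rho/(s-1)$. Comparison with an integral gives
$$
\frac\tau n=\sum_{a=0}^{\Lambda-1}\frac1{\Lambda(s-1)+ah}\le\frac1{\Lambda(s-1)}+\frac{\ln y}h\le\frac2\rho+\frac{1+\ln y}\rho .
$$
In the last step we used $\Lambda(s-1)\ge\max(h,s-1)\ge\rho/2$, together with $h/\rho=1-1/y$ and $\ln y\le y-1$. Since $\kappa R\le\rho^4$, Theorem~\ref{thm:acc}(b) follows.

\subsection{A family of universal codes}
The code in Proposition~\ref{prop} does not depend on $s$ or $h$. Take $R=r$ and $\sigma_j=s_0$ for all $j$, where $2\le s_0\le r$. We obtain a single code that is $(h,d)$-optimal in $h$ rounds, with optimal access, for all pairs $(h,d)$ with $d-k+1\ge s_0$. Its node size satisfies
$$
\ln l\le\frac{2e\ln r+2}{s_0-1}\,n+O((r+\ln n)\ln r).
$$
If $s_0$ is at least a constant fraction of $r$, then by Theorem~\ref{thm:lb} the coefficient of $n$ has the same order as the one needed for the single pair $(h,d)=(1,n-1)$.

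\end{document}
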